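\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Te}{\mathsf{T}_e}
\newcommand{\He}{\mathsf{H}_e}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Lw}{\mathsf{L}_\omega}
\newcommand{\Arcs}{\mathcal{A}}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle_\omega}
\newcommand{\nw}[1]{\lVert #1\rVert_\omega}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{A Short Existence Proof for Diffusion on Directed Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
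The spectral theory of directed hypergraphs rests on a non-linear diffusion
process whose velocity is a discontinuous function of the state. Chan, Tang, Wu
and Zhang showed that this process is well-defined, also when some vertices are
held stationary, by computing its derivatives one order at a time. Later
treatments invoke the existence theorem for maximal monotone operators.

We give a short proof that needs neither. We write the diffusion rules as linear
complementarity conditions and take a single implicit Euler step. Along a
sequence of step lengths tending to zero, its outcome is a rational function of
the step length. Dividing the $k$-th Taylor coefficient of this function by $k!$
gives an exact local trajectory, with all its derivatives. The device comes from
the theory of linear complementarity systems, and we prove all that we use. We
also derive the two applications of the process.

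1. The Cheeger inequality for directed hyperedge expansion.

2. Convergence to the optimum in quadratic optimization with stationary vertices.
\end{abstract}

\section{Introduction}\label{sec:intro}

Cheeger's inequality~\cite{AM85,Alo86} estimates the edge expansion of a graph by
the second eigenvalue of its Laplacian. Its versions for
hypergraphs~\cite{Lou15,CLTZ18} and directed graphs~\cite{Yos16} use a non-linear
operator, defined as the negative velocity of a diffusion process. Chan, Tang, Wu
and Zhang~\cite{CTWZ17} placed both versions in one framework, and their main
theorem says that the underlying process exists and determines the operator
uniquely. This paper gives a simpler proof of that theorem.

\runin{Directed Hypergraphs.}
A directed hypergraph~\cite{GLPN93} $H=(V,E,w)$ has a finite vertex set $V$. Each
edge $e\in E$ consists of a non-empty tail $\Te\subseteq V$ and a non-empty head
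$\He\subseteq V$, which may overlap, and has a weight $w_e\ge0$. For a
\emph{density vector} $f\in\R^V$, put
\[
\Delta_e(f):=\max_{u\in\Te}f_u-\min_{v\in\He}f_v,
\qquad
\Q(f):=\frac12\sum_{e\in E}w_e\bigl([\Delta_e(f)]^+\bigr)^2,
\]
where $[a]^+:=\max\{a,0\}$. The vertices are split into a set $T$ of
\emph{stationary} vertices, whose densities are fixed, and a set $N$ of vertices
with weights $\omega_u>0$. In the diffusion, edge $e$ moves measure at rate
$w_e[\Delta_e(f)]^+$ from the densest vertices of its tail to the least dense
vertices of its head. Definition~\ref{def:rules} gives the exact rules.

\runin{Directed Hyperedge Expansion.}
For this notion, take $T=\emptyset$ and $|V|\ge2$, and let $\omega_u$ be the
weighted degree $\sum_{e:\,u\in\Te\cup\He}w_e$, assumed positive. Let
$\partial^+(S)$ be the set of edges whose tail meets $S$ and whose head meets
$\overline S:=V\setminus S$, and let $\partial^-(S):=\partial^+(\overline S)$. Then
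\[
\phi_H:=\min_{S:\ 0<\omega(S)\le\omega(V)/2}
\frac{\min\{w(\partial^+(S)),\,w(\partial^-(S))\}}{\omega(S)}.
\]

\subsection{Our Contributions and Techniques}

\noindent\textbf{The Difficulty.}
When several vertices of an edge are tied, the rules do not say how they share
its flow. Most ways of sharing break the tie in a manner that violates the rules
immediately afterwards. One has to find a choice that remains legal for a
positive length of time.

\runin{Existing Approaches.}
The proof in~\cite{CTWZ17} decides which ties survive by computing derivatives of
every order. Each order requires a recursion of lexicographic densest subset
problems, with a second kind of subproblem for stationary vertices.

The shortest route we know in the later literature treats the process as a
subgradient flow of $\Q$~\cite{IMTY18,ACDOT23,FIU22} and quotes the theorem of
K\=omura and Br\'ezis~\cite{Kom67,Bre73}. The existence problem is then solved
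inside that theorem. Its proof builds approximate trajectories, shows that they
converge, shows that the limit obeys the rules almost everywhere, and finally
recovers the right derivative at every time. It does not supply higher
derivatives or the local description by a graph diffusion, which~\cite{IMTY18}
takes from~\cite{CTWZ17}.

\runin{Our Approach.}
We write down an exact local solution directly. The tools are the minimum of a
quadratic function, Cramer's rule, and the sign of the leading term of a power
series. No limit of approximate trajectories is taken, and we need no measure
theory, separation theorem or subdifferential calculus. Stationary vertices
enter only as zeros in a diagonal matrix.

\begin{theorem}[Existence of Diffusion Process (Section~\ref{sec:exists})]
\label{th:main}
For every directed hypergraph, every set $T$ of stationary vertices and all
positive weights on $N$, there is a unique operator $\Lw:\R^V\to\R^N$ that obeys
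Definition~\ref{def:rules} and for which $\frac{df_N}{dt}=-\Lw f$ has a solution
from every initial vector. The solution is unique, exists for all $t\ge0$, and
has right derivatives of all orders at every time.
\end{theorem}

\noindent\textbf{Proof Intuition.}
For a matrix $M$, the implicit Euler step and the exact solution of $x'=-Mx$ are
\[
(I+\lambda M)^{-1}f=\sum_{k\ge0}\lambda^k(-M)^kf
\qquad\text{and}\qquad
e^{-tM}f=\sum_{k\ge0}\frac{t^k}{k!}(-M)^kf.
\]
Their coefficients differ by positive factors. Near zero, the sign of a power
series is that of its first non-zero coefficient. Hence a linear inequality that
holds for arbitrarily short implicit steps also holds along the exact solution
for a short time. In terms of suitable flow variables, the diffusion rules are a
finite union of systems of linear inequalities. By the pigeonhole principle, one
of these systems serves for arbitrarily short implicit steps, and the same
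reasoning applies to it.

\runin{(1) Application to Directed Hyperedge Expansion.}
The next two theorems are the applications given in~\cite{CTWZ17}, where the
Cheeger upper bound is stated as $2\sqrt{\gamma_2}$. We include proofs so that
all three results of that paper are covered.

\begin{theorem}[Cheeger Inequality (Section~\ref{sec:spectral})]\label{th:cheeger}
In the setting of hyperedge expansion, let
$\D(f):=2\Q(f)/\sum_u\omega_uf_u^2$, and let $\gamma_2$ be the minimum of $\D(f)$
over $f\ne0$ with $\sum_u\omega_uf_u=0$. Every minimizer $f$ satisfies
$\Lw f=\gamma_2f$, and
\[
\gamma_2/2\le\phi_H\le\sqrt{2\gamma_2}.
\]
\end{theorem}

\noindent\textbf{(2) Application to Quadratic Optimization.}
Minimizing $\Q$ with $f_T$ prescribed is a model of semi-supervised
learning~\cite{HSJR13}. The diffusion solves this problem.

\begin{theorem}[Subgradient and Convergence (Section~\ref{sec:subgradient})]
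\label{th:subgradient}
Fix $f_T$, regard $\Q$ as a function of $f_N$, and let $\omega_u=1$ on $N$. Then
$\Lw f$ is a subgradient of $\Q$ at $f_N$. Along the diffusion process, $\Q$ is
non-increasing and tends to its minimum.
\end{theorem}

\subsection{Related Work}

\noindent\emph{Complementarity Systems.}
The closest work in method is that of Heemels, Schumacher and
Weiland~\cite{HSW99}. They obtain local solutions of linear complementarity
systems from rational functions of the Laplace variable, and relate the
existence of such functions to a family of ordinary complementarity problems.
Section~\ref{sec:local} is an instance of their method, with $\lambda$ the
reciprocal of the Laplace variable. Local solutions are continued to global ones
for passive electrical networks in~\cite{HCS02}. Our contribution is to put the
hypergraph rules in this form, and to use the symmetry of the resulting matrices
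to carry out the whole argument in a few elementary steps.

\medskip\noindent\emph{Monotone Operators.}
Ikeda, Miyauchi, Takai and Yoshida~\cite{IMTY18} prove global existence for
undirected hypergraphs. Ameranis et al.~\cite{ACDOT23} identify the right
derivative as the subgradient of least norm, and Fukao, Ikeda and
Uchida~\cite{FIU22} allow vertices with prescribed values. Ikeda, Kitabeppu,
Takai and Uehara~\cite{IKTU21} cover directed hypergraphs through submodular
transformations. They also study short implicit steps by linear programming, in
order to define a curvature. The contraction, continuation and energy arguments
that we use are standard in this theory~\cite{Bre73}.

\medskip\noindent\emph{Flows and Quadratic Programs.}
Spreading an edge over pairs of its vertices goes back to~\cite{Lou15,CLTZ18}.
Our flow variables are those of the dual formulation of Fujii, Soma and
Yoshida~\cite{FSY18}. Langlois, Onwunta and Darbon~\cite{LOD26} start from the
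general existence theorem and show that the gradient flow of a convex quadratic
program has finitely many analytic pieces. We neither need nor claim a bound on
the number of pieces.

\runin{Paper Organization.}
Section~\ref{sec:rules} states the rules and rewrites them.
Section~\ref{sec:exists} reduces Theorem~\ref{th:main} to local existence, which
is proved in Section~\ref{sec:local}. Sections~\ref{sec:spectral}
and~\ref{sec:subgradient} contain the applications.

\section{Diffusion Process on Directed Hypergraphs}\label{sec:rules}

We write $\ip fg:=\sum_{u\in N}\omega_uf_ug_u$ and $\nw f^2:=\ip ff$, and use
$|\cdot|$ for the Euclidean norm. A vector in $\R^N$ is extended by zeros on $T$.
Let $S_e(f)$ be the set of maximizers of $f$ on $\Te$, and $I_e(f)$ the set of
minimizers of $f$ on $\He$. These two sets are disjoint when $\Delta_e(f)>0$.

\begin{definition}[Rules of Diffusion Process~\cite{CTWZ17}]\label{def:rules}
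A velocity $g\in\R^V$ is \emph{admissible at} $f$ if there are rates $\vp_u(e)$,
for $e\in E$ and $u\in\Te\cup\He$, with the following properties.
\begin{itemize}
\item[\textsf{R(0)}] $\omega_ug_u=\sum_{e:\,u\in\Te\cup\He}\vp_u(e)$ for $u\in N$,
and $g_u=0$ for $u\in T$.
\item[\textsf{R(1)}] A negative rate $\vp_u(e)$ requires $\Delta_e(f)>0$ and
$u\in S_e(f)$. A positive one requires $\Delta_e(f)>0$ and $u\in I_e(f)$.
\item[\textsf{R(2)}] If $\Delta_e(f)>0$, then
$-\sum_{u\in S_e(f)}\vp_u(e)=w_e\Delta_e(f)=\sum_{v\in I_e(f)}\vp_v(e)$.
\end{itemize}
A \emph{diffusion process} is a continuous curve $x:[0,\tau)\to\R^V$, with
$0<\tau\le\infty$, whose right derivative $x'(t)$ exists and is admissible at
$x(t)$ for every $t$. An operator $\Lw$ \emph{obeys the rules} if $-\Lw f$ is
admissible at $f$ for every $f$.
\end{definition}

\noindent\textbf{Explanation.}
All time derivatives in this paper are right derivatives, and solutions are
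required to be continuous. Two-sided derivatives need not exist. Take one edge
with tail $\{a,b\}$ and stationary head $\{c\}$, and unit weights. From
$(2,1,0)$, only $a$ loses measure until the state is $(1,1,0)$. The velocity then
jumps from $(-1,0,0)$ to $(-\frac12,-\frac12,0)$.

An edge of weight zero has all its rates equal to zero, so we delete such edges.
We assume that some edge remains, as otherwise nothing moves.

\runin{Flows on Arcs.}
An \emph{arc} of $e$ is a triple $(e,u,v)$ with $u\in\Te$ and $v\in\He$. Let
$\Arcs$ be the set of all arcs. For a \emph{flow} $y\in\R^{\Arcs}$, let $y(e)$ be
the sum of $y$ over the arcs of $e$. Define matrices $B$, $R$ and $K$ by
\[
(B^\top f)_{euv}:=f_u-f_v,\qquad
(Ry)_{euv}:=\frac{y(e)}{w_e},\qquad
(Kf)_u:=\begin{cases}f_u/\omega_u,&u\in N,\\0,&u\in T.\end{cases}
\]
Thus $(By)_u$ is the net flow out of $u$. The matrices $R$ and $K$ are symmetric
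and positive semidefinite, and $y^\top Ry=\sum_ey(e)^2/w_e$. Call $y$
\emph{valid at} $f$ if $y$ and its \emph{slack} $s:=Ry-B^\top f$ satisfy
\begin{equation}\label{eq:valid}
y\ge0,\qquad s\ge0,\qquad y_as_a=0\quad\text{for every }a\in\Arcs.
\end{equation}

\begin{lemma}[Rules as Complementarity Conditions]\label{lem:rules}
\leavevmode
\begin{enumerate}
\item A flow $y\ge0$ is valid at $f$ if and only if every edge $e$ has
$y(e)=w_e[\Delta_e(f)]^+$ and carries flow only on arcs from $S_e(f)$ to $I_e(f)$.
\item The velocities admissible at $f$ are exactly the vectors $-KBy$ with $y$
valid at $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The least slack among the arcs of $e$ is $y(e)/w_e-\Delta_e(f)$, and it is
attained exactly on $S_e(f)\times I_e(f)$. If $y(e)=0$, both conditions in the
first statement say that $\Delta_e(f)\le0$. If $y(e)>0$, both say that the least
slack is zero and that only arcs attaining it carry flow.

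For the second statement, let $y$ be valid, and let $\vp_u(e)$ be the net flow
into $u$ along the arcs of $e$. The first statement gives \textsf{R(1)} and
\textsf{R(2)}, and \textsf{R(0)} reads $g=-KBy$. Conversely, given rates that
satisfy the rules, put $y_{euv}:=-\vp_u(e)\vp_v(e)/(w_e\Delta_e(f))$ when
$\Delta_e(f)>0$ and $(u,v)\in S_e(f)\times I_e(f)$, and put $y_{euv}:=0$
otherwise. By \textsf{R(1)} and \textsf{R(2)}, this flow is non-negative, has
$y(e)=w_e[\Delta_e(f)]^+$, and has net inflows $\vp_u(e)$. So it is valid, and
$g=-KBy$.
\end{proof}

\begin{lemma}[Supporting Inequality]\label{lem:support}
If $g$ is admissible at $f$ and $h_T=f_T$, then
\[
\Q(h)\ge\Q(f)+\ip g{f-h}.
\]
If $T=\emptyset$, then also $\ip gf=-2\Q(f)$ and $\ip g{\vec1}=0$.
\end{lemma}

\begin{proof}
Write $g=-KBy$ with $y$ valid at $f$. By Lemma~\ref{lem:rules},
\[
h^\top By=\sum_{(e,u,v)\in\Arcs}y_{euv}(h_u-h_v)
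\le\sum_ew_e[\Delta_e(f)]^+[\Delta_e(h)]^+\le\Q(f)+\Q(h),
\]
with equality throughout for $h=f$. Subtracting the case $h=f$ gives
$(h-f)^\top By\le\Q(h)-\Q(f)$. Now use $\ip gz=-z^\top By$, which holds whenever
$z_T=0$, with $z=f-h$. For $T=\emptyset$, use it also with $z=f$ and $z=\vec1$.
\end{proof}

Adding two instances of the lemma shows that, if $g$ and $\tilde g$ are
admissible at $f$ and $\tilde f$ respectively and $f_T=\tilde f_T$, then
\begin{equation}\label{eq:monotone}
\ip{g-\tilde g}{f-\tilde f}\le0.
\end{equation}

\section{Existence of Diffusion Process}\label{sec:exists}

\noindent\textbf{Proof Strategy.}
Inequality~\eqref{eq:monotone} keeps two processes from drifting apart. This
gives uniqueness, and it lets us extend a local solution indefinitely. What
remains is the following lemma, proved in Section~\ref{sec:local}.

\begin{lemma}[Local Existence]\label{lem:local}
From every $f\in\R^V$ there starts a diffusion process on some interval
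$[0,\epsilon)$ that is given by a convergent power series in $t$.
\end{lemma}

We use the familiar fact that a continuous function $\psi$ whose right derivative
is everywhere at most zero is non-increasing.\footnote{Otherwise
$\psi(b)>\psi(a)+\eta(b-a)$ for some $a<b$ and $\eta>0$. At the last $t\in[a,b]$
with $\psi(t)\le\psi(a)+\eta(t-a)$, the right derivative is at least $\eta$.}
In particular, the stationary coordinates of a process are constant.

\begin{lemma}[Contraction]\label{lem:contraction}
If two diffusion processes $x$ and $\tilde x$ agree on $T$ at time $0$, then
$\nw{x(t)-\tilde x(t)}$ is non-increasing on their common interval.
\end{lemma}

\begin{proof}
The right derivative of its square is $2\ip{x'-\tilde x'}{x-\tilde x}$, which is
at most zero by~\eqref{eq:monotone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:contraction}, two processes starting from $f$ agree wherever
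both are defined. Together they therefore form one process $x$ on a largest
interval $[0,\tau)$, and $\tau>0$ by Lemma~\ref{lem:local}. Suppose that
$\tau<\infty$. Comparing $x$ with its own shift by $\delta$ gives
\[
\nw{x(t+\delta)-x(t)}\le\nw{x(\delta)-x(0)}\qquad(0\le t<t+\delta<\tau).
\]
So $x$ is uniformly continuous and has a limit at $\tau$. Appending a local
process that starts from this limit extends $x$ beyond $\tau$, a contradiction.
Hence $\tau=\infty$.

Define $\Lw f:=-x'(0)$. This operator obeys the rules. For each $t$, the curve
$x(t+\cdot)$ is the unique process from $x(t)$. Therefore $x'(t)=-\Lw x(t)$, and
by Lemma~\ref{lem:local} the process is given by a power series on some interval
$[t,t+\epsilon)$. So right derivatives of all orders exist at $t$, and they are
determined by $x(t)$.

Finally, let $\mathsf L$ be any operator that obeys the rules and for which
$\tilde x'=-\mathsf L\tilde x$ has a solution from $f$, on however short an
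interval. That solution is a diffusion process, so it coincides with $x$. Thus
$\mathsf Lf=-x'(0)=\Lw f$.
\end{proof}

\section{Generating All Derivatives via a Quadratic Program}\label{sec:local}

For a power series $p(\lambda)=\sum_kp_k\lambda^k$ with positive radius of
convergence, define its Borel transform
\[
\widehat p(t):=\sum_{k\ge0}p_k\frac{t^k}{k!},
\]
which converges for all $t$. We apply it to vectors coordinate by coordinate. The
transform is linear, it fixes constants, and it sends $\lambda p(\lambda)$ to
$\int_0^t\widehat p$.

\begin{lemma}[Signs Are Preserved]\label{lem:sign}
If $p(\lambda_n)\ge0$ for a sequence of positive numbers $\lambda_n\to0$, then
$\widehat p\ge0$ on some interval $[0,\epsilon)$.
\end{lemma}

\begin{proof}
This is clear if $p=0$. Otherwise let $p_k$ be the first non-zero coefficient.
Since $p(\lambda_n)/\lambda_n^k\to p_k$, we have $p_k>0$. Hence
$\widehat p(t)/t^k\to p_k/k!>0$ as $t\downarrow0$.
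\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
\textbf{Taking One Implicit Step.}
For $\lambda>0$, let $A_\lambda:=R+\lambda B^\top KB$, and minimize
\[
F_\lambda(y):=\tfrac12y^\top A_\lambda y-f^\top By\qquad\text{over }y\ge0.
\]
For $y\ge0$ we have $y^\top A_\lambda y\ge\sum_ey(e)^2/w_e\ge|y|^2/\max_ew_e$. So
$F_\lambda(y)>0=F_\lambda(0)$ whenever $|y|>\rho:=2|B^\top f|\max_ew_e$. The
minimum is therefore attained, and every minimizer has norm at most $\rho$, a
bound independent of $\lambda$.

Choose a minimizer $y^\lambda$ whose support $J$ is as small as possible. At a
minimizer, every partial derivative is non-negative, and those indexed by the
support vanish:
\begin{equation}\label{eq:kkt}
A_\lambda y^\lambda-B^\top f\ge0,\qquad\text{with equality on }J.
\end{equation}
The principal submatrix $A_\lambda[J]$ is invertible. If not, some $z\ne0$
supported in $J$ has $z^\top A_\lambda z=0$, and after changing its sign we may
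assume that it has a negative entry. By~\eqref{eq:kkt},
$F_\lambda(y^\lambda+\theta z)$ does not depend on $\theta$. Raising $\theta$ from
$0$ until a coordinate in $J$ first vanishes gives a minimizer with smaller
support, a contradiction.

\runin{Expanding in the Step Length.}
There are finitely many subsets of $\Arcs$, so the same $J$ occurs along a
sequence $\lambda_n\downarrow0$. Define $y(\lambda)$ to be zero outside $J$, and
\[
y(\lambda)_J:=A_\lambda[J]^{-1}(B^\top f)_J.
\]
(If $J=\emptyset$, then $y(\lambda)=0$.) By Cramer's rule, the coordinates of
$y(\lambda)$ are rational functions of $\lambda$. By~\eqref{eq:kkt},
$y(\lambda_n)=y^{\lambda_n}$. These vectors have norm at most $\rho$, so no
coordinate has a pole at $0$. Thus $y(\lambda)$ is a convergent power series near
$0$, and so are
\begin{equation}\label{eq:step}
x(\lambda):=f-\lambda KBy(\lambda),\qquad
s(\lambda):=Ry(\lambda)-B^\top x(\lambda)=A_\lambda y(\lambda)-B^\top f.
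\end{equation}
By construction, $y_a(\lambda)$ is identically zero for $a\notin J$, and
$s_a(\lambda)$ is identically zero for $a\in J$. Moreover $y(\lambda_n)\ge0$, and
$s(\lambda_n)\ge0$ by~\eqref{eq:kkt}.

\runin{Dividing by Factorials.}
Transforming~\eqref{eq:step} gives
\[
\widehat x(t)=f-KB\int_0^t\widehat y,\qquad
\widehat s(t)=R\widehat y(t)-B^\top\widehat x(t).
\]
For each arc $a$, one of $\widehat y_a$ and $\widehat s_a$ is identically zero. By
Lemma~\ref{lem:sign}, all coordinates of $\widehat y$ and $\widehat s$ are
non-negative on a common interval $[0,\epsilon)$. There, $\widehat y(t)$ is valid
at $\widehat x(t)$ in the sense of~\eqref{eq:valid}. By Lemma~\ref{lem:rules}, the
velocity $\widehat x'(t)=-KB\widehat y(t)$ is admissible at $\widehat x(t)$. So
$\widehat x$ is a diffusion process with $\widehat x(0)=f$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

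\runin{Example.}
For the edge considered in Section~\ref{sec:rules} and $f=(1,1,0)$, both arcs
carry flow $1/(2+\lambda)$. Hence $x_a(\lambda)=x_b(\lambda)=1/(1+\lambda/2)$,
whose transform is $e^{-t/2}$.

\subsection{Properties of Diffusion Operator}

The construction in~\cite{CTWZ17} also describes the process locally as a graph
diffusion between groups of tied vertices. That description now follows quickly.

\begin{corollary}[Super Vertices]\label{cor:super}
Let $x$ be the process from $f$. There are $\epsilon>0$ and a matrix $M$,
describing diffusion on a graph whose vertices are groups of vertices of $H$,
such that $x(t)=e^{-tM}f$ on $[0,\epsilon)$.
\end{corollary}

\begin{proof}
Since $x$ is a power series near $0$, each difference $x_u-x_v$ has a constant
sign, possibly zero, on some interval $(0,\epsilon)$. Group the vertices that are
tied there. On this interval the sets $S_e$, $I_e$ and $E_+:=\{e:\Delta_e>0\}$ are
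constant, and each $S_e$ and each $I_e$ lies in one group. A group that meets $T$
has constant density. For any other group $X$, with common density $x_X$, summing
\textsf{R(0)} over $X$ and using \textsf{R(1)} and \textsf{R(2)} gives
\[
\omega(X)\,x_X'=\sum_{e\in E_+:\,I_e\subseteq X}w_e\Delta_e(x)
-\sum_{e\in E_+:\,S_e\subseteq X}w_e\Delta_e(x).
\]
Each $\Delta_e(x)$ is the difference between the densities of two fixed groups.
So this is a linear equation $x'=-Mx$, and it extends to $t=0$ by continuity.
\end{proof}

\begin{lemma}[Least Norm and Energy Decay]\label{lem:energy}
The vector $-\Lw f$ is the unique admissible velocity at $f$ of least norm
$\nw\cdot$. Along every process, $\frac{d}{dt}\Q(x)=-\nw{\Lw x}^2$.
\end{lemma}

\begin{proof}
Let $x$ start from $f$. As $t\downarrow0$, both $x'(t)$ and $(x(t)-f)/t$ tend to
$x'(0)$, because $x$ is a power series near $0$. If $g$ is admissible at $f$,
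then $\ip{x'(t)-g}{x(t)-f}\le0$ by~\eqref{eq:monotone}. Dividing by $t$ and
letting $t\downarrow0$ gives $\ip{x'(0)-g}{x'(0)}\le0$, and so
$\nw g^2\ge\nw{x'(0)}^2+\nw{g-x'(0)}^2$.

Next, Lemma~\ref{lem:support} at $f$ and at $x(t)$ gives
\[
-\ip{x'(0)}{x(t)-f}\le\Q(x(t))-\Q(f)\le-\ip{x'(t)}{x(t)-f}.
\]
Dividing by $t$ and letting $t\downarrow0$ proves the second claim at time $0$.
Any other time can be taken as the starting time.
\end{proof}

\section{Spectral Analysis of Directed Hyperedge Expansion}\label{sec:spectral}

Here $T=\emptyset$ and $\omega$ is the weighted degree. The arguments are the
usual ones: diffusion from a minimizer, as in~\cite{CLTZ18}, and a sweep around a
median.

\begin{proof}[Proof of Theorem~\ref{th:cheeger}]
\textbf{Eigenvector.}
The minimum $\gamma_2$ is attained, since $\D$ is continuous away from $0$ and
invariant under positive scaling. Let $x$ be the process from a minimizer $f$. By
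Lemma~\ref{lem:support}, $\ip{x(t)}{\vec1}$ stays zero, and
$\ip f{\Lw f}=2\Q(f)=\gamma_2\nw f^2$. The function
$\psi(t):=\Q(x(t))-\frac{\gamma_2}2\nw{x(t)}^2$ is therefore non-negative and
vanishes at $0$. By Lemma~\ref{lem:energy},
\[
0\le\psi'(0)=-\nw{\Lw f}^2+\gamma_2\ip f{\Lw f}=-\nw{\Lw f-\gamma_2f}^2.
\]
Hence $\Lw f=\gamma_2f$.

\runin{Lower Bound.}
Let $0<\omega(S)\le\omega(V)/2$, and put
$h:=\chi_S-\frac{\omega(S)}{\omega(V)}\vec1$, where $\chi_S$ is the indicator
vector of $S$. Then $\ip h{\vec1}=0$, $\nw h^2\ge\omega(S)/2$, and
$2\Q(\pm h)=w(\partial^\pm(S))$. So $\gamma_2\le2w(\partial^\pm(S))/\omega(S)$ for
both signs, and $\gamma_2\le2\phi_H$.

\runin{Upper Bound.}
Subtract a weighted median from a minimizer $f$. This gives a vector $h$ for which
$\{h>0\}$ and $\{h<0\}$ each have weight at most $\omega(V)/2$. As $\Q(h)=\Q(f)$
and $\nw h\ge\nw f$, we have $\D(h)\le\gamma_2$. Put $z_u:=h_u|h_u|$ and
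$S_\theta:=\{u:z_u>\theta\}$. By the definition of $\phi_H$, the weight of
$\partial^+(S_\theta)=\partial^-(\overline{S_\theta})$ is at least
$\phi_H\,\omega(S_\theta)$ for $\theta\ge0$, and at least
$\phi_H\,\omega(\overline{S_\theta})$ for $\theta<0$. An edge $e$ lies in this cut
for an interval of $\theta$ of length $[\Delta_e(z)]^+$. Integrating over $\theta$
gives
\[
\phi_H\nw h^2\le\sum_ew_e[\Delta_e(z)]^+.
\]
Only edges with $\Delta_e(h)>0$ contribute. For each of them pick $u_e\in S_e(h)$
and $v_e\in I_e(h)$, which are distinct. Since $a|a|-b|b|\le(a-b)(|a|+|b|)$ for
$a\ge b$, the Cauchy--Schwarz inequality bounds the right side by
\[
\sum_{e:\,\Delta_e(h)>0}w_e\Delta_e(h)\bigl(|h_{u_e}|+|h_{v_e}|\bigr)
\le\sqrt{2\Q(h)}\,
\Bigl(2\sum_{e:\,\Delta_e(h)>0}w_e\bigl(h_{u_e}^2+h_{v_e}^2\bigr)\Bigr)^{1/2}
\le\sqrt{2\Q(h)}\cdot\sqrt2\,\nw h.
\]
Thus $\phi_H\le\sqrt{2\D(h)}\le\sqrt{2\gamma_2}$.
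\end{proof}

\section{Subgradient of Quadratic Form}\label{sec:subgradient}

\begin{proof}[Proof of Theorem~\ref{th:subgradient}]
Lemma~\ref{lem:support} with $g=-\Lw f$ says that
$\Q(h)\ge\Q(f)+\ip{\Lw f}{h-f}$ whenever $h_T=f_T$. For unit weights, this is the
definition of a subgradient. Along the process $x$ from $f$, the value of $\Q$ is
non-increasing by Lemma~\ref{lem:energy}.

A minimizer $h$ of $\Q$ subject to $h_T=f_T$ exists. If $T=\emptyset$, take $h=0$.
Otherwise, truncating all coordinates to the interval $[\min_Tf,\max_Tf]$ does not
increase $\Q$, so it suffices to minimize over a compact set. Now consider
\[
\psi(t):=t\bigl(\Q(x(t))-\Q(h)\bigr)+\tfrac12\nw{x(t)-h}^2.
\]
By Lemmas~\ref{lem:energy} and~\ref{lem:support},
\[
\psi'(t)=-t\nw{x'}^2+\Q(x)-\Q(h)+\ip{x'}{x-h}\le0.
\]
Hence $0\le\Q(x(t))-\Q(h)\le\nw{f-h}^2/(2t)$, which tends to zero.
\end{proof}

\end{document}
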